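\documentclass[12pt]{article}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\e{\epsilon}
\def\w{\omega}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Enhanced catalysis of false vacuum decay \\
by two-particle collisions in four dimensions \\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript \\
\vspace{0.4in}
{\bf Abstract \\}
\end{center}

A lower bound is derived for the cross section of false vacuum decay induced
by a collision of two particles of mass $m$, in a weakly coupled (3+1)
dimensional scalar theory in the thin-wall limit. At energy above a fixed
multiple of the barrier height $E_c$, the exponential power in the cross
section is at most of order $(E_c/m)\ln (E_c/m)$. In terms of the difference
$\e$ between the vacuum energy densities this is $\e^{-2}\ln(1/\e)$, whereas
the power for the spontaneous decay is of order $\e^{-3}$. Their ratio
therefore tends to zero, while the Landau-WKB estimate does not allow it to
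fall below 0.160. The bound is provided by a double parton scattering followed
by a cascade of real collisions. It is obtained in the kinetic approximation,
under a mild assumption on the time in which a collapsing bubble turns into
free particles.

\end{titlepage}

A false vacuum is destroyed once it contains a bubble of the lower phase that
is large enough to grow$^{\cite{kov,coleman}}$. If the difference $\e$ of the
energy densities is small, such a bubble has a thin wall and a large radius
$R\propto 1/\e$. In (3+1) dimensions its spontaneous nucleation is suppressed
by $\exp(-F(0))$ with $F(0)\propto\e^{-3}$. The barrier which the bubble has to
pass has a finite height $E_c\propto\e^{-2}$. A collision of two particles can
supply more energy than this, and the question is how much of the suppression
survives in the cross section of the induced decay,
$\sigma(E)\sim m^{-2}\exp(-F(E))$, where $m$ is the particle mass.

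In (1+1) dimensions the part of $F$ which is singular in $\e$ disappears at
the top of the barrier$^{\cite{kiselev,rst}}$, although a suppression in the
inverse coupling persists at all energies$^{\cite{dl}}$. For (3+1) dimensions
Voloshin$^{\cite{voloshin}}$ found a different behavior. He treated the radius
of the bubble as the only degree of freedom and evaluated the matrix element
of a virtual field by Landau's method. The smallest exponential power was
$F(E_c)\approx 0.160\,F(0)$, and he argued that this applies to any
few-particle process. The calculation was later reproduced$^{\cite{strumia}}$,
and corrections for the thickness of the wall were found to increase the
ratio$^{\cite{em}}$. A numerical study of a thick-wall model$^{\cite{kt}}$ gave
about 0.8 near $E_c$. To my knowledge, 0.160 remains the strongest catalysis
by few-particle collisions found for a scalar vacuum in four dimensions.

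In this paper it is shown that two-particle collisions at sufficiently high
energy remove the whole term of order $\e^{-3}$. The result is the bound
\beq
F(E)\le C\,(N\ln N+mT)~,\qquad N\equiv E_c/m~,
\label{result}
\eeq
valid for $KE_c\le E\le m N^p$ with any fixed $p>1$. Here $K$ is a pure
number, $C$ denotes constants depending at most on $p$, and $T$ is the time in
which a collapsing critical bubble turns into free particles. If
$mT=O(N\ln N)$, which leaves room for a great many oscillations of the bubble,
then $F(E)=O(\e^{-2}\ln\e^{-1})$. The conclusion $F(E)/F(0)\to 0$ needs only
$mT\ll F(0)$.

The reason for the enhancement is that the critical bubble has enough energy
for only $N\ll F(0)$ quanta. It will be shown that two particles can produce
any required arrangement of these quanta at the price of a power of $N$ for
each. They do so through $O(N)$ successive collisions, which are far apart and
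individually perturbative. The use of a time-reversed collapse to find states
that cross the barrier is a known device$^{\cite{rs}}$. Strumia$^{\cite{strumia}}$
has estimated that a classical configuration should cost an exponential of its
number of quanta, and has speculated about making an incoming wave from the
secondaries of colliding beams. His discussion concerns the Standard Model,
where $N$ and $F(0)$ are comparable. The new element here is an explicit
cascade which starts from two particles, delivers a finite fraction of their
energy, and has a probability that can be bounded from below.

The model is that of Ref.~\cite{voloshin},
\beq
{\cal L}={1\over 2}(\partial_\mu\phi)^2-{\lambda\over 4}(\phi^2-v^2)^2-a\,\phi~,
\label{lagr}
\eeq
with small $\lambda$ and $\e\approx 2av$. The quanta in the false vacuum have
mass $m=\sqrt{2\lambda}\,v$ and cubic coupling $g=6\lambda v$, and the wall has
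tension $\mu=m^3/3\lambda$. With $R=3\mu/\e$ the standard thin-wall
formulas$^{\cite{kov,coleman}}$ read
\beq
N={16\pi\over 81}\,{(mR)^2\over\lambda}~,\qquad
F(0)={\pi^2\over 6}\,{(mR)^3\over\lambda}={27\pi\over 32}\,mR\,N~.
\label{scales}
\eeq
The thin-wall limit is $mR\gg 1$. It is understood that $\lambda\ln N\ll 1$,
so that the theory is still weakly coupled at the energies considered.

The first step is to specify what the collision has to produce. Take a wave
packet of a bubble at the top of the barrier, moving inward with energy close
to $E_c+m$. Since $m\gg 1/R$, reflection at the top is negligible. The bubble
collapses, is trapped below the barrier by radiation losses, and dissipates.
Let $T$ be a time after which, with probability close to one, only free
particles remain. They are within a distance $R+T$ of the center. Let $\Psi$
be the time reverse of this state of free particles. It evolves into a bubble
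that crosses the barrier outward. Hence $\|\Pi\Psi\|\approx 1$, where $\Pi$
projects on the states which end with an expanding bubble.

The time $T$ is not calculated here, but very little has to be assumed about
it. Apart from a logarithmic delay near the top, one oscillation takes a time
of at most order $R$. The condition $mT=O(N\ln N)$ thus allows as many as
$mR/\lambda$ oscillations. If $\delta E$ is the mean energy lost in one
oscillation, then $mT/F(0)$ is at most of order $m/\delta E$, so the weaker
condition $mT\ll F(0)$ only asks that a collapse emit many quanta. This
agrees with the published simulations of moderately large
bubbles$^{\cite{cgm,cms}}$. In them a bubble at rest, or a weakly perturbed
critical one, is trapped and radiates. It may leave an oscillon, whose
lifetime of up to $10^3$--$10^4/m$ is not related to $R$.

The size of the cascade will be set by the length $\ell$ defined by
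\beq
m\ell=KN\ln N+4m(R+T)~.
\label{ell}
\eeq
Let $|z\rangle$, with $z=({\bf y}_1,{\bf p}_1;\dots;{\bf y}_n,{\bf p}_n)$, be
the state created by $n$ operators of Gaussian packets with width
$\sqrt{\ell/m}$, positions ${\bf y}_j$ and momenta ${\bf p}_j$. The
corresponding energies are denoted by $\w_j$. These states satisfy
\beq
\int dz\,|z\rangle\langle z|=1~,\qquad
\int dz\equiv\sum_n{1\over n!}\int\prod_{j=1}^n{d^3y_j\,d^3p_j\over(2\pi)^3}~.
\eeq
The packets smear positions by much less than $\ell$ and momenta by much less
than $m$. The probability distribution $|\langle z|\Psi\rangle|^2dz$ is
therefore concentrated in the domain
\beq
D:\qquad |{\bf y}_j|\le\ell/2~,\qquad \sum_j\w_j\le 2E_c~,
\label{dom}
\eeq
in which $n\le 2N$. The part of the unit operator coming from outside $D$ lies
between 0 and 1 and has a small mean value in $\Psi$, so it can be dropped when
acting on $\Psi$. The Cauchy-Schwarz inequality then gives
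\beq
1\approx\left\|\int_D dz\,\Pi|z\rangle\langle z|\Psi\rangle\right\|
\le\left(\int_D dz\,\langle z|\Pi|z\rangle\right)^{1/2}~.
\label{cs}
\eeq
Suppose that the collision prepares a mixture of the states $|z\rangle$ with
the differential cross section $\rho(z)\,dz$, together with other particles
which do not disturb them. Then
\beq
\sigma(E)\ge\int_D dz\,\rho(z)\,\langle z|\Pi|z\rangle\ge{1\over 2}\,\min_D\rho(z)~.
\label{reduce}
\eeq
No detailed knowledge of $\Psi$ is needed, and its phase coherence does not
have to be reproduced. It remains to bound $\rho(z)$ for an arbitrary $z$ in
$D$.

This will be done in the kinetic approximation. A sequence of widely separated
collisions is described by on-shell amplitudes joined by classical straight
lines$^{\cite{cn,is}}$. A particle emitted with the measure
$d^3p/(2\pi)^32\w$ has, after a time $t$, the density
$\delta^3({\bf x}-{\bf u}t)$, where ${\bf u}={\bf p}/\w$. It enters the rate
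of the next collision with one more factor $1/2\w$. Since
$d^3p=(\w^5/m^2)\,d^3u$, a line between two given vertices contributes
\beq
\int{d^3p\over(2\pi)^3\,4\w^2}\,\delta^3({\bf x}-{\bf u}t)
={m\over 32\pi^3\tau^3}~,
\label{line}
\eeq
where $\tau$ is its proper time and its four-momentum is $p=mx/\tau$. Each
vertex below has two incoming lines. Besides the outgoing lines specified for
it, it emits two `spectators', which take the remaining four-momentum $q$ and
fly away. Up to symmetry factors, the cross section for a given graph is
\beq
d\sigma=dL\;{\prod_v}'d^4x_v\;\prod_v|M_v|^2\,d\Phi_v\;
\prod_{\rm lines}{m\over 32\pi^3\tau^3}\;
\prod_{j=1}^n{d^3p_j\over(2\pi)^3\,2\w_j}~.
\label{kin}
\eeq
Here $M_v$ is the amplitude at the vertex $v$, and $d\Phi_v$ is the two-body
phase space of its spectators. The prime omits the two primary vertices, whose
positions and incoming fluxes are described by the factor $dL$.

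Three remarks should be made about eq.(\ref{kin}). The first is that it
requires $m\tau\gg 1$ on the lines, and rare accidental collisions. The first
term in eq.(\ref{ell}) ensures both. In particular, the $O(N)$ spectators have
a probability of at most order $N^2/(m\ell)^2$ of hitting any of the $n$
particles, and of order $NR^2/\ell^2$ of crossing the bubble while it forms.

The second is that different sequences of collisions are added in probability.
The tracks of the spectators record where each collision took place and how
much momentum was removed. A macroscopically different graph can match the
same tracks only for exceptional external data, because the conditions for a
classical graph to exist are overdetermined. Neglecting such interference is
the usual approximation of kinetic theory, and it is adopted here as such. The
exponential smallness of the cascade probability arises only from multiplying
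many power-like factors, with corrections relative to each factor. Any part of
the positive integral (\ref{kin}) then gives a lower bound.

The third is that, after summation over the spectators, eq.(\ref{kin})
determines the Wigner function of the $n$ remaining particles. Each of them
will be emitted through its own last three vertices, which can be moved over
distances of order $\ell$. This function is therefore smooth on the scale of
the packets $|z\rangle$, and it is the weight $\rho(z)$ in eq.(\ref{reduce}).

A cascade cannot start from a single point, since particles leaving one point
never meet again. Two starting points are supplied by double parton
scattering$^{\cite{pt,dgs}}$. A fast particle has a two-particle component with
the light-cone wave function$^{\cite{lb}}$
\beq
\psi=-{g\,\zeta(1-\zeta)\over k_\perp^2+\kappa^2}~,\qquad
\kappa^2=m^2\,[1-\zeta(1-\zeta)]~,
\eeq
where $\zeta$ is the momentum fraction. After a Fourier transformation, the
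probability of finding the two partons at transverse separation ${\bf b}$ is
$f\,d\zeta\,d^2b$ with
\beq
f(\zeta,b)={g^2\over 32\pi^3}\,\zeta(1-\zeta)\,K_0^2(\kappa b)~.
\eeq
The partons of the two incoming particles can collide in pairs, simultaneously,
at two points separated by ${\bf b}$. For this process
\beq
dL={f(\zeta,b)\,f(\bar\zeta,b)\over 4\,s_1s_2}\,d\zeta\,d\bar\zeta\,d^2b~,
\label{lum}
\eeq
up to a combinatorial factor, where $s_1$ and $s_2$ are the squared energies of
the two collisions. For $b\gg 1/E$ and hard collisions there is no overlap with
single scattering$^{\cite{dgs}}$. Choose $\zeta\approx\bar\zeta\approx 1/2$ and
$b\approx 2\ell$. Each primary collision is then head-on with energy $E/2$, and
$dL$ contains the exponential factor
\beq
\exp(-4\kappa b)=\exp(-4\sqrt 3\,m\ell)~.
\label{yukawa}
\eeq
It is essential that this factor involves $m\ell$ and not $E\ell$. The axes are
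chosen so that the beams run along the third one and the primary vertices are
at $t=0$, ${\bf x}=(\pm\ell,0,0)$.

The rest of the graph can be constructed explicitly. It is enough to ensure
that $q^0-|{\bf q}|\ge 3m$ at every vertex, for then the two spectators can
take up the momentum $q$. Call a pair of simultaneous vertices at
${\bf c}\pm h{\bf e}$, with $|{\bf e}|=1$, a `station' with center ${\bf c}$,
axis ${\bf e}$ and half-length $h$. Let its two vertices each send a particle
of energy $\w$ to a point of its equatorial plane at a distance $r$ from the
center. The particles arrive together, with total momentum at most
$2\w r/\sqrt{r^2+h^2}$. If their collision emits, apart from the spectators,
particles of total energy $W\ge m$ in arbitrary directions, then
\beq
q^0-|{\bf q}|\ge 2\w\left(1-{r\over\sqrt{r^2+h^2}}\right)-2W
\ge{\w\,h^2\over r^2+h^2}-2W~.
\label{station}
\eeq
It thus suffices to take $\w\ge 5W(1+r^2/h^2)$.

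This leads to the following {\it relay rule}. A station with
$\ell/4\le h\le\ell$ can produce a vertex emitting any particles of total
energy $W\ge m$, at any point ${\bf X}$ with $r=|{\bf X}-{\bf c}|\le 2\ell$,
after any delay between $4\ell$ and $6\ell$. For this each of its two vertices
has to emit two particles of total energy less than $AW$, where
$A=4\cdot 10^4$.

To verify the rule, take an intermediate station with the same center, with
half-length $h'$, and with axis perpendicular to both ${\bf e}$ and
${\bf X}-{\bf c}$. Its vertices lie in the equatorial plane of the first
station, and ${\bf X}$ lies in its own equatorial plane. Give the two lines
arriving at ${\bf X}$ the energy $25W$, and the four lines arriving at the
intermediate station the energy $725\cdot 25W$. Their speeds $u'$ and $u$
exceed 0.999. The delay is
\beq
{1\over u}\sqrt{h^2+h'^2}+{1\over u'}\sqrt{h'^2+r^2}~.
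\eeq
It is less than $4\ell$ at $h'=\ell$ and greater than $6\ell$ at $h'=3\ell$, so
it takes the required value at some $h'$ in between. There
$1+r^2/h'^2\le 5$ and $1+h'^2/h^2\le 145$, and the condition following from
eq.(\ref{station}) holds at all three vertices.

A relay wastes most of its energy and can be used only a bounded number of
times in succession. The multiplication of particles must be done in another
way, with almost no loss. Put
\beq
W_0=10^4A\,E_c~,\qquad K\,E_c=40\,A\,W_0~.
\label{wk}
\eeq
By the relay rule, the primary station can produce nine vertices at
$t=5\ell$, each able to emit the energy $W_0$. Let them form a $3\times 3$
square grid with spacing $\ell$ in the plane $x_3=0$, centered at the origin.
They lie at only three distances from the origin, so three intermediate
stations with axes along the beams suffice. Each primary vertex then emits six
lines with total energy below $9AW_0$, and it has
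$q^0-|{\bf q}|\ge E/2-18AW_0>3m$ whenever $E\ge KE_c$.

Each vertex of the grid now sends four particles of energy $(W_0-4m)/4$ along
the lines of the grid. They collide head-on at the midpoints of the edges.
These midpoints form a square grid turned by $45^\circ$, with twice the density
of sites, and the step can be repeated on it (Figure 1). In general a vertex
receives two opposite particles of total energy $W$. It emits four particles of
energy $(W-4m)/4$ along the edges of its grid, and leaves $q=(4m,{\bf 0})$ to
the spectators. The next vertices receive $(W-4m)/2$, so that $W+4m$ is halved
at each step. After $2k$ steps one has the `level $k$' grid, parallel to the
original one, with spacing and energy per vertex
\beq
\ell_k=2^{-k}\ell~,\qquad W_k=4^{-k}(W_0+4m)-4m~.
\label{levels}
\eeq

Three properties of this refinement will be used.

(i) Each cell of one level contains four sites of the next, at a quarter of the
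spacing from its sides. The number of sites along a side thus changes from $s$
to $2s-2$, and equals $2^k+2$ at level $k$. For $k\ge 1$ the sites include the
centers of all the squares of side $\ell_k$ obtained by repeated bisection of
the square $|x_1|,|x_2|<\ell/2$.

(ii) A site of level $k+1$ descends from three corners of its cell, which are
within $3\ell_k/4$ of it in each coordinate. Summing the geometric series, all
level $k$ ancestors of any deeper site are closer to that site than
$3\ell_k/2$ in each coordinate.

(iii) The total length of flight is less than
$\sum_k\ell_k(1/2+1/\sqrt 8)<1.71\,\ell$. All the lines used below are
ultrarelativistic, so all these vertices occur between $t=5\ell$ and $t=7\ell$.

Now fix $z$ in $D$. For the particle $j$ let $k_j$ be the largest level with
$W_k+4m\ge 3A\w_j$, and assign to it a square of side $4\ell_{k_j}$. By
maximality $4^{-k_j}<12A\w_j/W_0$. The total area of the squares is therefore
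\beq
\sum_j16\,\ell^2\,4^{-k_j}<{192\,A\,\ell^2\over W_0}\sum_j\w_j
\le 0.0384\,\ell^2<{\ell^2\over 16}~.
\label{area}
\eeq
Their sides are $\ell/4$ divided by powers of two. Placed in order of
decreasing size, they fit without overlap as cells of the repeated bisection
of the square $\ell/4<x_1<\ell/2$, $0<x_2<\ell/4$.

In the square of the particle $j$ select one of the four central sites of level
$k_j$, together with its mirror image under $x_1\to-x_1$. A selected site is at
a distance $3\ell_{k_j}/2$ from the boundary of its square. By (ii) it is not an
ancestor of any other selected site, so its energy can be withdrawn from the
grid. Keep only the selected sites and their ancestors. The grid lines which
become unnecessary are not emitted. Their momenta are added to $q$, which can
only increase $q^0-|{\bf q}|$.

The two sites selected for the particle $j$ form a station with
$\ell/4<h<\ell/2$ and $|{\bf c}|<\ell/4$. Each can emit the energy $A\w_j$,
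because $W_{k_j}-2A\w_j\ge A\w_j-4m>3m$. The point
\beq
{\bf X}_j={\bf y}_j-\ell\,{\bf p}_j/\w_j
\eeq
is within $2\ell$ of ${\bf c}$. By (iii) the time $t=11\ell$ follows the station
with a delay between $4\ell$ and $6\ell$. The relay rule then provides a vertex
at ${\bf X}_j$ at this time, which emits one particle with momentum
${\bf p}_j$. At $t=12\ell$ all $n$ particles are in the configuration $z$, and
the construction is complete.

No vertex has more than ten legs. Since $4^{k_j}\le(W_0+4m)/3Am=O(N)$, the
total number of vertices is $V=O(N)$, and the shortest line has a length of at
least order $\ell/\sqrt N$. On the grid the length of a line decreases as
$2^{-k}$ and its energy as $4^{-k}$. Elsewhere the lengths are at least
$\ell/4$ and the energies at most $KE_c$. Thus $m\tau$ is everywhere at least
of order $m\ell/KN\ge\ln N$, as was required for eq.(\ref{kin}).

To bound $\rho(z)$, keep in eq.(\ref{kin}) only the region in which every
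coordinate of every vertex is within $\Delta=\ell N^{-5}$ of its constructed
value. For the last vertices one has $d^4x_j=dt_j\,d^3y_j$, and only $t_j$ is
integrated at fixed $z$. This region need not be physically resolvable, as it
serves only to estimate a positive integral. In it the momentum of a line of
length $d$ changes by $O(\w^3\Delta/m^2d)\ll m$. Every $q$ thus stays above the
two-particle threshold by a finite margin, and $\int d\Phi_v$ is bounded below
by a constant. Each factor (\ref{line}) is at least of order $m/\ell^3$. The
integrations in $dL$, with $\zeta$ and $\bar\zeta$ within $1/m\ell$ of $1/2$,
give the factor (\ref{yukawa}) times powers of $N$ and $m\ell$. Symmetry factors
and multiple counting of the same history cost at most $C^VV!$.

It remains to check that the amplitudes are not too small. At tree level each
$M_v$ is a power of $\lambda$ times one of finitely many rational functions of
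the momenta, and $1/\lambda<N$. None of these functions vanishes identically.
Indeed, the residue at a two-particle pole is $g$ times the amplitude with one
leg fewer, and the $2\to 2$ amplitude is not zero. After denominators and square
roots are cleared, which changes the estimate only by powers of $E/m\le N^p$,
one deals with fixed nonzero polynomials.

For a polynomial $P$ of degree $\nu$ on a ball in $s$ dimensions, the fraction
of the ball on which $|P|<\eta\max|P|$ is at most
$4s\,\eta^{1/\nu}$~$^{\cite{bg}}$. In the region retained, the momenta at a given
vertex vary independently, up to a Lorentz transformation, as its neighbors and
spectators move. They do so over ranges not smaller than a power of $1/m\ell$
in units of $m$. Taking for $\eta$ a sufficiently high fixed power of $1/m\ell$,
one finds that $|M_v|>(m\ell)^{-C}$ in these units, except on a fraction $1/2V$
of the region. This then holds for all the vertices at once on at least half of
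it. Loop corrections to amplitudes with a bounded number of legs do not alter
this power-like behavior at weak coupling.

Collecting the factors, one obtains for every $z$ in $D$
\beq
m^2\rho(z)\ge\exp\left[-4\sqrt 3\,m\ell-CN\ln(m\ell)\right]~.
\label{rho}
\eeq
Since $N\ln(m\ell)\le N\ln N+m\ell$ and $mR<N$, eqs.(\ref{reduce}), (\ref{rho})
and (\ref{ell}) give the bound (\ref{result}). With eq.(\ref{scales}) it takes
the form
\beq
{F(E)\over F(0)}\le C\left[{\ln(mR/\lambda)\over mR}+{mT\over F(0)}\right]~,
\qquad KE_c\le E\le mN^p~.
\label{ratio}
\eeq
The first term tends to zero in the range $\ln(1/\lambda)\ll mR$,
$\lambda\ln(mR)\ll 1$, which at weak coupling is exponentially wide. The second
is small under the assumption on $T$ made above.

The limitations of this result should be stated. It is an upper bound on $F$,
and it does not determine the true subleading power of $\e$. The geometry was
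chosen for ease of verification, and the constants are very large:
eq.(\ref{wk}) gives $K\approx 6\cdot 10^{14}$. The statement thus concerns the
asymptotic behavior in $\e$ at fixed $E/E_c$, and it says nothing about
$E<KE_c$. Because of the factor $\ln(1/\lambda)$, the bound is also weaker than
the semiclassical estimates if $\lambda\to 0$ at fixed $mR$, so there is no
conflict with the numerical results of Refs.~\cite{kt,dl}.

The cascade does not bound the matrix element of a single local operator, for
which there is only one primary vertex. It does apply to a product of two
operators at a distance $2\ell$, in which case the factor (\ref{yukawa}) is
absent. What fails in the argument of Ref.~\cite{voloshin} is therefore the
extension from one virtual quantum to all few-particle processes. The Landau
trajectory describes a direct transition into a lone spherical bubble. In the
process considered here the bubble is formed classically from real quanta, and
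is accompanied by many spectators. Such a channel is absent from the effective
theory of the radius.

Finally, the form of the potential in eq.(\ref{lagr}) entered only through the
mass gap, the cubic coupling, the invariance under time reversal and the
dissipation of a subcritical bubble. The same bound should then hold in other
weakly coupled theories with these properties. In this respect four dimensions
resemble two: the leading thin-wall suppression of the decay does not survive
in collisions of sufficiently high energy.

\noindent
{\Large \bf Figure caption}\\[0.15in]
{\bf Fig. 1}. The first two steps of the multiplication. Particles from the nine
vertices of level 0 (large dots) move along the edges and collide at the
midpoints (open circles). The products move along the diagonals and collide at
the sixteen vertices of level 1 (small dots).

\begin{center}
\unitlength=0.8mm
\begin{picture}(100,105)(0,-5)
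\multiput(10,10)(0,40){3}{\line(1,0){80}}
\multiput(10,10)(40,0){3}{\line(0,1){80}}
\multiput(10,10)(40,0){3}{\circle*{3.5}}
\multiput(10,50)(40,0){3}{\circle*{3.5}}
\multiput(10,90)(40,0){3}{\circle*{3.5}}
\multiput(30,10)(0,40){3}{\circle{3.5}}
\multiput(70,10)(0,40){3}{\circle{3.5}}
\multiput(10,30)(40,0){3}{\circle{3.5}}
\multiput(10,70)(40,0){3}{\circle{3.5}}
\put(10,70){\line(1,1){20}}
\put(10,30){\line(1,1){60}}
\put(30,10){\line(1,1){60}}
\put(70,10){\line(1,1){20}}
\put(10,30){\line(1,-1){20}}
\put(10,70){\line(1,-1){60}}
\put(30,90){\line(1,-1){60}}
\put(70,90){\line(1,-1){20}}
\multiput(20,20)(20,0){4}{\circle*{1.8}}
\multiput(20,40)(20,0){4}{\circle*{1.8}}
\multiput(20,60)(20,0){4}{\circle*{1.8}}
\multiput(20,80)(20,0){4}{\circle*{1.8}}
\put(50,-2){\makebox(0,0){{\bf Fig. 1}}}
\end{picture}
\end{center}

\end{document}
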